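\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spa}{\operatorname{span}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Restricted projections without curvature]{Sharp dimension estimates for restricted families of projections without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

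\begin{document}

\begin{abstract} Consider a $C^1$ family of $m$-planes in $\R^n$, and assume only that it satisfies the Marstrand--Mattila theorem for linear subspaces. For one-parameter families, I show that almost all projections of an $s$-dimensional set have packing dimension at least $\min\{ms,(m-1)s+n-m\}/(n-1)$, and that this is optimal. Optimal bounds are also found for families of lines and hyperplanes with any number of parameters, and for strictly convex curves of directions in $\R^3$. For $C^{1,\alpha}$ families, the same bounds hold for Hausdorff dimension under a doubly logarithmic non-concentration condition. Without it, Hausdorff dimension can fall to the trivial bounds, even for a strictly convex $C^\infty$ curve. This disproves an informal conjecture of Orponen.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which families of projections preserve dimension? By the theorem of Marstrand and Mattila \cite{Mar,Mat}, an analytic set $B\subset\R^n$ of Hausdorff dimension $\dim B=s$ satisfies $\dim\pi_V(B)=\min\{s,m\}$ for almost all $V$ in the Grassmannian $\cG(n,m)$. Here $\pi_V$ is the orthogonal projection onto $V$. The restricted projection problem asks what survives when $V$ is confined to a submanifold.

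If nothing is assumed about the submanifold, the answer is due to E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, Keleti, Ledrappier and Leikas \cite{JJLL,JJK}. For a regular curve of directions in $\R^3$, their almost sure lower bounds are
\begin{equation}\label{trivial} \max\{\min\{s,1\},s-1\}\ \text{ for planes},\qquad \min\{\max\{s-1,0\},1\}\ \text{ for lines}. \end{equation}
These are attained when the curve is a great circle, in which case even linear subspaces lose dimension. In the introduction of \cite{O}, Orponen conjectured informally that nothing else can go wrong: a smooth curve with no large part on a great circle should satisfy the Marstrand--Mattila theorem.

Later work concentrated on a precise version of this, due to F\"assler and Orponen \cite{FO}, in which the curve has non-vanishing geodesic curvature. Under this hypothesis, \eqref{trivial} was improved for packing dimension in \cite{FO} and for Hausdorff dimension in \cite{O}. For planes and a model curve, Orponen and Venieri \cite{OV} reached $\min\{s,1+s/3\}$. The curved case is now solved \cite{KOV,PYZ,GGGHMW}, as is its analogue for osculating spaces in $\R^n$ \cite{GGW,JO}. In another direction, He \cite{He} obtained a small gain over $ms/n$ for measures on $\cG(n,m)$ with polynomial decay near Schubert cycles. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} proved the full dimension formula for measures which avoid Schubert cycles locally, at most scales. No $C^1$ curve has this property if $n\geq3$.

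This paper returns to the original question, where only linear obstructions are excluded. For subspaces $V,U$, write $\angle(V,U):=\min\{\dist(v,U):v\in V,\ |v|=1\}$.

\begin{definition}[Unobstructed families] A \emph{$k$-parameter family} is a compact subset $\Sigma$ of a $k$-dimensional $C^1$-submanifold $M\subset\cG(n,m)$ with $\cH^k(\Sigma)>0$. Let $\lambda$ be the normalised restriction of $\cH^k$ to $\Sigma$, and
\begin{displaymath} \omega(r):=\sup_{U\in\cG(n,n-m)}\lambda(\{V:\angle(V,U)\leq r\}). \end{displaymath}
The family is \emph{unobstructed} if $\omega(r)\to0$ as $r\to0$. \end{definition}

By compactness, $\Sigma$ is unobstructed if and only if every linear subspace $W$ satisfies $\dim\pi_V(W)=\min\{\dim W,m\}$ for $\lambda$ almost every $V$. Below, $\Pd$ is packing dimension.

\begin{thm}\label{main} Let $\Sigma\subset\cG(n,m)$ be a $k$-parameter family. Let $1\leq l\leq m$ and $1\leq p\leq n-m$ be integers with
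\begin{equation}\label{admissible} k>(l-1)(n-m-p+1)+(p-1)m. \end{equation}
Let $B\subset\R^n$ be an analytic set with $\dim B=s$, and write
\begin{displaymath} \sigma(s):=\min\left\{\frac{ms}{n-p},\ l+\frac{(m-l)(s-l)}{n-l}\right\}. \end{displaymath}
\begin{itemize}
\item[(a)] If $\Sigma$ is unobstructed, then $\Pd\pi_V(B)\geq\sigma(s)$ for $\lambda$-a.e. $V$.
\item[(b)] If $M$ is of class $C^{1,\alpha}$ for some $\alpha>0$, and
\begin{equation}\label{dini} \sum_{j\geq1}\omega(2^{-2^j})<\infty, \end{equation}
then $\dim\pi_V(B)\geq\sigma(s)$ for $\lambda$-a.e. $V$.
\end{itemize}
\end{thm}

Condition \eqref{dini} is very mild: $\omega(r)\lesssim(\log\log(1/r))^{-1-\epsilon}$ suffices. The three principal cases of the theorem are the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
family & $(l,p)$ & $\sigma(s)$\\ \hline
curves ($k=1$) & $(1,1)$ & $\min\{ms,(m-1)s+n-m\}/(n-1)$\\
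lines ($m=1$) & $(1,k)$ & $\min\{s/(n-k),1\}$\\
hyperplanes ($m=n-1$) & $(k,1)$ & $\min\{s,\,s-(s-k)/(n-k)\}$
\end{tabular}
\end{center}
For planes in $\R^3$ the bound is $\min\{s,(1+s)/2\}$, which gives the conclusion of the main theorem of \cite{O} with no assumption on curvature. In all three cases, neither part of Theorem \ref{main} can be improved:

\begin{thm}\label{sharp} Assume that $k\leq pm$ and $k\leq l(n-m)$. For every $s\in[0,n]$, there are a $k$-parameter family $\Sigma$, contained in a $C^\infty$-submanifold and satisfying \eqref{dini}, and a compact set $B$ with $\dim B=s$, such that $\Pd\pi_V(B)\leq\sigma(s)$ for all $V\in\Sigma$. \end{thm}

In $\R^3$, convexity leads to different optimal bounds. Let $f\in C^1[0,1]$ be strictly convex, and put
\begin{displaymath} \gamma(\theta):=(1,\theta,f(\theta)),\qquad T_\theta:=\spa\{\gamma(\theta),\dot\gamma(\theta)\}. \end{displaymath}
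Let $\rho_\theta$ and $\pi_\theta$ be the projections onto $\spa(\gamma(\theta))$ and $\gamma(\theta)^\perp$. For a compact set $E\subset[0,1]$ of positive length, let $\omega^*(r)$ be the supremum of $|\{\theta\in E:\angle(T_\theta,U)\leq r\}|$ over all $U\in\cG(3,1)$. No line lies in more than two of the planes $T_\theta$, so $\omega^*(r)\to0$.

\begin{thm}\label{convex} If $B\subset\R^3$ is analytic and $\dim B=s$, then
\begin{displaymath} \Pd\pi_\theta(B)\geq\min\left\{s,1+\frac s3\right\}\quad\text{and}\quad\Pd\rho_\theta(B)\geq\min\left\{\frac{2s}{3},1\right\} \end{displaymath}
for a.e. $\theta\in E$. If $f\in C^{1,\alpha}$ and $\omega^*$ satisfies \eqref{dini}, then $\Pd$ can be replaced by $\dim$. Both bounds are attained, for every $s$, with some $f\in C^\infty$ and some $E$ for which $\omega^*$ satisfies \eqref{dini}. \end{thm}

So the Orponen--Venieri bound is the exact answer for convex curves, when no curvature is assumed. The last result shows that \eqref{dini} cannot be dropped, or even relaxed to $\omega(2^{-2^j})\lesssim1/j$.

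\begin{thm}\label{failure} There are a strictly convex $f\in C^\infty$ and a compact set $E$ of length $1/2$, with $\omega(r)+\omega^*(r)\lesssim1/\log\log(1/r)$, having the following property. For every $s\in[0,3]$, there are compact sets $B_1,B_2\subset\R^3$ of Hausdorff dimension $s$ such that, for all $\theta\in E$,
\begin{displaymath} \dim\pi_\theta(B_1)\leq\max\{\min\{s,1\},s-1\}\quad\text{and}\quad\dim\rho_\theta(B_2)\leq\max\{s-1,0\}. \end{displaymath}
\end{thm}

This curve has no three points on a great circle, yet the bounds \eqref{trivial} are attained. So the informal conjecture is false. Also, the distinction between packing and Hausdorff dimension, which separates \cite{FO} from \cite{O}, turns out to be real for general smooth curves.

Two questions are left open. I do not claim that Theorem \ref{main} is optimal outside the range of Theorem \ref{sharp}. Also, my examples are infinitely flat on a set of positive measure, so they say nothing about real-analytic unobstructed families. For these the full Marstrand--Mattila theorem may hold, but I do not prove it.

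The proofs build on several known ideas. They include Kaufman's energy argument \cite{Ka}, the counting of mass on cones in \cite{O,OV}, a rank count close to the one in \cite{JJK}, and local entropy averages \cite{HS}. Appendix \ref{AppendixB} uses critical subspaces as in \cite{BCCT}, entropy duality as in \cite{CC}, and random tuples of subspaces as in \cite{He}. The arithmetic examples descend from \cite{KM}. The step which replaces curvature is a random decomposition of the measure into pieces avoiding the directions where transversality fails. It is carried out so that the cone count still works on the pieces.

Section \ref{lower} proves the lower bounds, and Section \ref{examples} contains the examples. Three lemmas are postponed to the appendices.

The letter $C$ denotes constants depending only on $n$, unless stated otherwise. The constants implicit in $\lesssim$ may depend on fixed data, but never on the parameters $K$ and $u$ below. The closed $r$-neighbourhood of a set $\Gamma$ is $B(\Gamma,r)$.

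\section{Lower bounds}\label{lower}

\begin{proof}[Proof of Theorem \ref{main} and the lower bounds in Theorem \ref{convex}] For Theorem \ref{main}, put
\begin{displaymath} (\beta_+,\beta_-,h):=\left(\frac{m}{n-p},\frac{m-l}{n-l},l\right). \end{displaymath}
For Theorem \ref{convex}, take $k=l=p=1$ and read $\omega^*$ for $\omega$. Put $(\beta_+,\beta_-,h):=(1,1/3,0)$ for planes, and $(2/3,0,0)$ for lines. In every case $\beta_+\geq\beta_-\geq0$, and the bound to be proved is
\begin{displaymath} \sigma_0:=\min\{\beta_+s,\ l+\beta_-(s-h)\}. \end{displaymath}
This is continuous in $s$. So, by Frostman's lemma, one may assume that $B\subset[0,1)^n$ is compact and supports a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^s$.

Fix a small $\epsilon>0$ and put $\sigma:=\sigma_0-C_1\epsilon$, where $C_1=C_1(n)$ is large. Consider the set of heavy pairs
\begin{displaymath} \cE_\delta:=\{(x,V):\mu(\{y:|\pi_V(x-y)|\leq\delta\})\geq\delta^\sigma\}. \end{displaymath}
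The scale will be $\delta=K^{-u}$, where $K$ and $u$ are large integers.

First, $\Sigma$ is cut into nearly flat pieces. Given $V_0\in M$, write $N:=V_0^\perp$. A linear map $A\colon N\to V_0$ defines
\begin{displaymath} P_A(v+w):=v+Aw,\qquad v\in V_0,\ w\in N, \end{displaymath}
and an $m$-plane $V_A:=(\ker P_A)^\perp$. In this chart, $M$ is near $V_0$ a graph $A(\theta)=\theta+F(\theta)$ over its tangent space $\cT\subset\operatorname{Hom}(N,V_0)$, with $F(0)=0$ and $DF(0)=0$. Linear maps carry the Hilbert--Schmidt norm. Put $\eta:=K^{-2n-3}$. A \emph{window} with centre $V_0$ is a Borel subset of $\Sigma\cap\{V_{A(\theta)}:\theta\in D\}$, where $D\subset\cT$ is a ball about $0$ of radius at most $\eta$, on which $\|DF\|\leq\eta$. Partition $\Sigma$ into finitely many windows, say $\cN(K)$. If $M$ is $C^{1,\alpha}$, one can take $\cN(K)\lesssim K^{C/\alpha}$.

I claim that there is $c=c(n,\epsilon)>0$ such that
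\begin{equation}\label{goal} (\mu\times\lambda)(\cE_\delta)\lesssim\omega(K^{-c})+\cN(K)\delta^c,\qquad K\geq K_0,\quad u\geq u_0, \end{equation}
where $K_0$ and $u_0$ depend only on $n,\epsilon$ and $\mu$.

Both theorems follow from this. For packing dimension, let $u\to\infty$ and then $K\to\infty$. By Fatou's lemma, almost no pair lies in $\cE_\delta$ for all small $\delta$. So, for almost every $V$, the upper local dimension of $\pi_{V\sharp}\mu$ is almost everywhere at least $\sigma$. Hence $\Pd\pi_V(B)\geq\sigma$ by \cite[Proposition 2.3]{Fa}.

For Hausdorff dimension, fix $u$ so large that $\cN(K)\delta^c\lesssim1/K$, and let $K$ run through $K_i=\lceil2^{(1+\epsilon)^i}\rceil$. By \eqref{dini} and the monotonicity of $\omega$, the right hand side of \eqref{goal} is summable in $i$. The Borel--Cantelli lemma shows that the lower local dimension of $\pi_{V\sharp}\mu$ is almost surely at least $\sigma/(1+\epsilon)$. The same is then true of $\dim\pi_V(B)$. In both cases, let $\epsilon\to0$.

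The proof of \eqref{goal} records how $\mu$ branches in various directions. Let $\cD_j$ be the $K$-adic cubes of side $K^{-j}$, and let $Q_j(x)\in\cD_j$ contain $x$. Cubes of zero $\mu$-measure are ignored. For each subspace $W$, fix an orthonormal basis, taking the standard one for $\R^n$, and tile $W$ by the corresponding lattice cubes of side $K^{-j-1}$. Two children of $Q\in\cD_j$ are in the same \emph{$W$-column} if the projections of their centres to $W$ lie in the same tile. For $0\leq t\leq t'\leq u$, define
\begin{displaymath} S^W(x;t,t'):=\sum_{j=t}^{t'-1}\log_K\frac{\mu(Q_j(x))}{\mu(\text{the $W$-column containing }Q_{j+1}(x))}. \end{displaymath}
Write $S:=S^{\R^n}$, so that $K^{-S(x;0,t)}=\mu(Q_t(x))$. Then
\begin{equation}\label{frostman} 0\leq S^W\leq S\quad\text{and}\quad S(x;0,t)\geq st-O(1), \end{equation}
with $O(1)$ independent of $K$.

Two lemmas are needed. The first says that enough branching, in directions determined by a window, rules out heavy pairs in that window. It is proved in Appendix \ref{AppendixA}.

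\begin{lemma}[One window lemma]\label{one} Let $K$ be large, and let $\Theta$ be a window with centre $V_0$. There are an $(m+p)$-plane $V^+\supset V_0$ and a non-empty collection $\cV^-$ of at most $K^C$ planes $V^-\subset V_0$ of dimension $m-l$, with the following property. Given $\tau>\sigma$, let $G$ be the set of points $x$ such that
\begin{equation}\label{psi} \Psi(x,t,V^-):=S^{V^+}(x;0,t)+S^{V^-}(x;t,u)+l(u-t)\geq\tau u \end{equation}
for all $0\leq t\leq u$ and $V^-\in\cV^-$. Then
\begin{displaymath} (\mu\times\lambda)(\cE_\delta\cap(G\times\Theta))\lesssim K^CC^u\delta^{(\tau-\sigma)/2}. \end{displaymath}
In the setting of Theorem \ref{convex}, let $T$ be the plane $T_\theta$ at the centre. Then one can take $(V^+,V^-)=(\R^3,T^\perp)$ for planes, and $(V^+,V^-)=(T,\{0\})$ for lines. \end{lemma}

The second lemma provides the branching in most windows. It is proved in Appendix \ref{AppendixB}.

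\begin{lemma}[Many windows lemma]\label{many} There are $c>0$ and $J\in\N$, depending on $n$ and $\epsilon$, such that the following holds for large $K$. Fix integers $1\leq d<n$ and $i\geq0$. Assume that each window $\Theta$ is assigned a $d$-plane $U_\Theta$ and a collection $\cW_\Theta$ of at most $K^C$ subspaces. Assume that one of the following holds for all windows.
\begin{itemize}
\item[$(+)$] Each $W\in\cW_\Theta$ contains $U_\Theta$, and $\dim W=d+i$. In this case put $(\beta,b):=(d/(n-i),0)$.
\item[$(-)$] Each $W\in\cW_\Theta$ lies in $U_\Theta$, and $\dim W=d-i$. In this case put $(\beta,b):=((d-i)/(n-i),i)$.
\end{itemize}
Let $\varpi$ be the supremum, over $U\in\cG(n,n-d)$, of the total measure of the windows with $\angle(U_\Theta,U)\leq K^{-c}$. Fix $0\leq t\leq t'\leq u$. Then, outside a set of pairs $(x,V)$ of measure at most $2\varpi/\epsilon+2K^C\delta^{\epsilon/J}$, one has
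\begin{equation}\label{branch} S^W(x;t,t')\geq\beta[S(x;t,t')-b(t'-t)]-C\epsilon u \end{equation}
for all $W\in\cW_\Theta$, where $\Theta$ is the window containing $V$. \end{lemma}

Now let $q:=\lceil\epsilon u\rceil\leq2\epsilon u$. Call the multiples of $q$ in $[0,u]$ \emph{grid points}; there are at most $2/\epsilon$ of them. For each grid point $t$, apply Lemma \ref{many} twice: to $V^+$ on the range $(0,t)$, and to $\cV^-$ on the range $(t,u)$. For Theorem \ref{main}, the plane $U_\Theta$ is the centre of $\Theta$. For Theorem \ref{convex}, take $i=0$, with $U_\Theta=T^\perp$ for planes and $U_\Theta=T$ for lines. The other application is then unnecessary, because $S^{\R^3}=S$ and $S^{\{0\}}=0$. The relevant planes vary by $O(\eta)$ within a window, so $\varpi\lesssim\omega(2K^{-c})$ in all cases.

Discard the exceptional pairs. Also discard the points $x$ for which
\begin{displaymath} S(x;t,\min\{t+q,u\})>(n+1)q \end{displaymath}
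at some grid point $t$. Since $\int K^{S(x;t,t')}\,d\mu x\leq K^{n(t'-t)}$, these points have measure $\lesssim\delta^\epsilon$.

For a remaining pair and a grid point $t$, the two instances of \eqref{branch} give
\begin{displaymath} \Psi(x,t,V^-)\geq(\beta_+-\beta_-)S(x;0,t)+\beta_-S(x;0,u)+(l-\beta_-h)(u-t)-C\epsilon u. \end{displaymath}
Insert the lower bound \eqref{frostman}. Apart from the errors, the result is an affine function of $t$. It equals $[l+\beta_-(s-h)]u$ at $t=0$, and $\beta_+su$ at $t=u$. Thus $\Psi\geq(\sigma_0-C\epsilon)u$ at the grid points, once $u\geq u_0$. Between consecutive grid points, $\Psi$ can decrease by at most $(n+1)q+lq$, because $S^{V^-}\leq S$. Hence \eqref{psi} holds with $\tau=\sigma+\epsilon$, if $C_1$ is large enough.

Summing Lemma \ref{one} over the windows yields
\begin{displaymath} (\mu\times\lambda)(\cE_\delta)\lesssim\omega(2K^{-c})+K^C\delta^{\epsilon/J}+\cN(K)K^CC^u\delta^{\epsilon/2}. \end{displaymath}
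The factor $K^C$ is an arbitrarily small power of $1/\delta$ when $u$ is large. The same is true of $C^u$ when $K$ is large. This proves \eqref{goal}, with a smaller $c$. \end{proof}

\section{Examples}\label{examples}

All the examples use the same parameter set $E$. Start from $[0,1]$. At generation $j\geq1$, remove the open middle interval of length $4^{-j}$ from each of the $2^{j-1}$ remaining intervals. The centres of these \emph{gaps} lie in $4^{-j}\Z$. The $2^j$ surviving \emph{generation $j$ intervals} have length between $2^{-j-1}$ and $2^{-j}$, and the limit set $E$ has length $1/2$. The left--right choices $\varepsilon_j(\theta)\in\{0,1\}$ are independent fair bits under normalised length on $E$.

The sharpness results rest on the next lemma, proved in Appendix \ref{AppendixC}.

\begin{lemma}[Digit lemma]\label{digit} Let $a_0=0$ and $a_j=4^{j^2}$ for $j\geq1$. Call a number \emph{sparse} if it has the form $\sum_{j\geq0}w_j2^{-a_j}$, with $w_j\in4^{-j}\Z$ and $|w_j|\leq2^j$. For every $\xi\in[0,1]$, there is a compact set $X\subset[0,1]$ such that
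\begin{itemize}
\item[(i)] $[0,1]^i\times X^d$ has Hausdorff and box dimension $i+d\xi$ for all $i,d$;
\item[(ii)] $w^1X+\dots+w^NX$ has upper box dimension at most $\xi$, whenever $w^1,\dots,w^N$ are sparse.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}] Use the chart $A\mapsto V_A$ for the splitting $\R^m\times\R^{n-m}$. The sets $\pi_{V_A}(B)$ and $P_A(B)$ are linearly equivalent. Number the entries of an $m\times(n-m)$ matrix from $1$ to $d:=m(n-m)$. For $t\in E$, let $\Gamma(t)$ be the matrix whose $i$-th entry is the sparse number
\begin{displaymath} \sum_{j\equiv i\ (\mathrm{mod}\ d)}\varepsilon_j(t)2^{-a_j}. \end{displaymath}
Then $|\Gamma(t)-\Gamma(t')|=O(|t-t'|^N)$ for every $N$. By Whitney's extension theorem, $\Gamma$ extends to a $C^\infty$ function with $\Gamma'=0$ on $E$. Let $L$ be an injective linear map from $\R^k$ to the matrices, and set
\begin{displaymath} A(\theta):=L\theta+\Gamma(\theta_1),\qquad\theta\in E\times[0,1]^{k-1}. \end{displaymath}
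After $L$ is multiplied by a large constant, $A$ embeds a neighbourhood of this set. So the planes $V_{A(\theta)}$ form a $k$-parameter family in a smooth submanifold.

Assume first that $\sigma(s)=ms/(n-p)$, so that $s\leq n-p$. Since $k\leq pm$, one can choose $L$ with values supported in the first $p$ columns. Take $\xi=s/(n-p)$ and
\begin{displaymath} B:=X^m\times\{0\}^p\times X^{n-m-p}. \end{displaymath}
Each coordinate of $P_{A(\theta)}(B)$ lies in a set as in Lemma \ref{digit}(ii). Hence $\Pd P_{A(\theta)}(B)\leq m\xi=\sigma(s)$.

Otherwise $s>l$. Since $k\leq l(n-m)$, one can choose $L$ with values supported in the first $l$ rows. Take $\xi=(s-l)/(n-l)$ and $B:=[0,1]^l\times X^{n-l}$. Now Lemma \ref{digit}(ii) applies to the last $m-l$ coordinates, so $\Pd P_{A(\theta)}(B)\leq l+(m-l)\xi=\sigma(s)$.

It remains to verify \eqref{dini}. Fix $U\in\cG(n,n-m)$. Let $Q(A)$ be the determinant formed by the rows of $(I\ A)$ and an orthonormal basis of $U$. This polynomial is affine in each entry of $A$. Its largest coefficient is comparable to $1$, and $\angle(V_{A(\theta)},U)\leq r$ implies $|Q(A(\theta))|\lesssim r$.

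Let $\Gamma^j$ be the truncation of $\Gamma$ to the first $j$ bits. Its entries are independent, and each is uniform on at least $2^{\lfloor j/d\rfloor}$ multiples of $2^{-a_j}$. Let $\zeta$ be the probability that $|Q(\Gamma^j)|\leq c_02^{-da_j}$, with $c_0$ small. Two independent copies of $\Gamma^j$ span a box in $\R^d$. By $d$ applications of Cauchy--Schwarz, all its vertices satisfy this inequality with probability at least $\zeta^{2^d}$. By interpolation, this can only happen if the box is degenerate. Hence $\zeta^{2^d}\leq d\,2^{-\lfloor j/d\rfloor}$.

Consider a generation $j$ interval on which $|Q(\Gamma^j)|>c_02^{-da_j}$. There $Q(A(\theta))$ is within $O(2^{-a_{j+1}})$ of the polynomial $\theta\mapsto Q(L\theta+\Gamma^j)$. This has degree at most $n$, and modulus above $c_02^{-da_j}$ at the origin. By the Remez inequality, it is $O(2^{-a_{j+1}})$ only on a subset of $[0,1]^k$ of measure $\lesssim2^{(da_j-a_{j+1})/n}$. Summing over the at most $2^j$ intervals, and adding $\zeta$, gives
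\begin{displaymath} \omega(2^{-a_{j+1}})\lesssim2^{-cj} \end{displaymath}
for some $c>0$. There are $O(j)$ powers of $2$ between $a_{j+1}$ and $a_{j+2}$, so \eqref{dini} follows. \end{proof}

Next come the convex curves. Let $a_j$ be either $4^{j^2}$ or $2^{2^j}$, for $j\geq1$. Fix a smooth, even bump function of integral $1$, positive exactly on $(-1,1)$. For a gap $I$ with centre $c_I$ and generation $j(I)$, let $\varphi_I$ be this bump rescaled to $I$, still with integral $1$. Define $f$ by
\begin{displaymath} f'':=\sum_I2^{-a_{j(I)}}\varphi_I,\qquad f(0)=f'(0)=0. \end{displaymath}
Then $f\in C^\infty$, and $f$ is strictly convex because the gaps are dense. Put $v:=f'$ and $w:=f-\theta f'$. Then $|v|,|w|\leq1$, and
\begin{displaymath} \gamma=(1,\theta,w+\theta v),\qquad T_\theta=\{x:x_3=wx_1+vx_2\}. \end{displaymath}
For $\theta\in E$, summing over the gaps to the left of $\theta$,
\begin{equation}\label{vw} v(\theta)=\sum_{I<\theta}2^{-a_{j(I)}}\quad\text{and}\quad w(\theta)=-\sum_{I<\theta}c_I2^{-a_{j(I)}}. \end{equation}

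\begin{lemma}\label{modulus} For this curve, $\omega(r)+\omega^*(r)\lesssim2^{-j}$ if $r\leq2^{-2a_{j+1}}$. \end{lemma}

\begin{proof} For a unit vector $e\in\R^3$, one has to estimate the sub-level sets of $g:=e\cdot\gamma$ and $g^*:=e\cdot(-w,-v,1)$. Note that $g''=e_3f''$ and $(g^*)'=(e_1\theta-e_2)f''$. So each set $\{|g|\leq r\}$ or $\{|g^*|\leq r\}$ consists of at most two intervals. It is enough to show that both $|g|$ and $|g^*|$ have supremum $\gtrsim4^{-j}2^{-a_{j+1}}$ on any interval containing three generation $j$ intervals $I_1<I_2<I_3$. On each $I_i$, the integral of $f''$ is at least $2^{-a_{j+1}}$.

If $|e_3|\leq c_02^{-j}$, with $c_0$ small, then $|g|\gtrsim2^{-j}$ somewhere on the interval. Otherwise the monotone function $g'$ changes by $\gtrsim2^{-j}2^{-a_{j+1}}$ across $I_2$. It then has at least this size throughout $I_1$ or $I_3$, which gives the claim for $g$.

If $|e_1|+|e_2|\leq1/4$, then $|g^*|\geq1/2$. Otherwise $|e_1\theta-e_2|\gtrsim2^{-j}$ throughout $I_1$ or $I_3$, and $g^*$ changes there by $\gtrsim2^{-j}2^{-a_{j+1}}$. \end{proof}

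\begin{proof}[Proof of the sharpness in Theorem \ref{convex}] Take $a_j=4^{j^2}$. Lemma \ref{modulus} gives \eqref{dini}, and \eqref{vw} shows that $v(\theta)$ and $w(\theta)$ are sparse for $\theta\in E$. Let $B:=X^3$, with $\xi=s/3$. The identity
\begin{displaymath} \gamma(\theta)\cdot x=(x_1+wx_3)+\theta(x_2+vx_3) \end{displaymath}
and Lemma \ref{digit} give $\Pd\rho_\theta(B)\leq2s/3$. The functional $x_3-wx_1-vx_2$ vanishes on $\gamma(\theta)$, so it factors through $\pi_\theta$. It maps $B$ to a set of upper box dimension at most $s/3$, whence $\Pd\pi_\theta(B)\leq1+s/3$. The upper bounds $1$ and $s$ are trivial. \end{proof}

\begin{proof}[Proof of Theorem \ref{failure}] Take $a_j=2^{2^j}$. Lemma \ref{modulus} gives the stated bound for $\omega$ and $\omega^*$. The plan is to deal with one nearly planar arc at a time, each at its own scale.

List the numbers
\begin{displaymath} a_j2^{\nu j},\qquad j\geq1,\quad1\leq\nu\leq\lfloor2^j/j\rfloor, \end{displaymath}
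in increasing order as $t_1<t_2<\cdots$. Then $t_i/t_{i-1}\to\infty$. If $t_i$ comes from the index $j$, then $t_i\leq a_{j+1}$. Assign to it a generation $j$ interval $I_i$, as follows. Identify generation $j$ intervals with dyadic intervals of length $2^{-j}$, and lay these end to end around $\R/\Z$, starting from $0$. This is possible because the lengths are non-increasing powers of $2$. Since $\sum_j2^{-j}\lfloor2^j/j\rfloor=\infty$, every $\theta\in E$ lies in infinitely many $I_i$.

By \eqref{vw}, the functions $v$ and $w$ vary by $\lesssim2^{-a_{j+1}}$ on $I_i\cap E$. So there is a plane $T_i$ with
\begin{equation}\label{flat} \dist(\gamma(\theta),T_i)\lesssim2^{-t_i},\qquad\theta\in I_i\cap E. \end{equation}

It suffices to find $B_1$ for $2\leq s\leq3$, and $B_2$ for $1\leq s\leq2$. Smaller $s$ is handled by passing to compact subsets, and the claim for $B_2$ is trivial when $s>2$. For $B_1$,  let $Z_i$ be a rotated copy of $[0,1]^2\times Y$, with the square parallel to $T_i$. For $B_2$, let $Z_i$ be a rotated copy of $[0,1]\times Y\times\{0\}$, with the segment orthogonal to $T_i$. In each case $Y\subset[0,1]$ is a fixed Ahlfors regular set, chosen so that $Z_i$ is $s$-regular. By \eqref{flat}, for $\theta\in I_i\cap E$, the relevant projection of $Z_i$ is covered by $\lesssim2^{(s-1)t_i}$ balls of radius $2^{-t_i}$.

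Now construct a Cantor set, starting from the unit ball at some late stage. Each ball of stage $i-1$ has radius $2^{-t_{i-1}}$. Near its centre, place a translate of $2^{-t_{i-1}}Z_i/10$. Choose a maximal $3\cdot2^{-t_i}$-separated subset of this translate, and use its points as the centres of balls of radius $2^{-t_i}$.

Dividing mass equally among the new balls gives a measure with $\mu(B(x,r))\leq C^ir^s$ for $2^{-t_i}\leq r\leq2^{-t_{i-1}}$, where $C$ depends on $s$. There are at most $C^i2^{st_i}$ balls of stage $i$. So the limit set has Hausdorff dimension $s$. For $\theta\in I_i\cap E$, its projection is covered by $\lesssim2^{3t_{i-1}+(s-1)t_i}$ balls of radius $2^{-t_i}$. This happens for infinitely many $i$, so the projection has Hausdorff dimension at most $s-1$. \end{proof}

\appendix

\section{Proof of the one window lemma}\label{AppendixA}

Keep the notation $N,\cT,D,A(\theta),\eta$ from the definition of a window. Then $\|A(\theta)\|\leq2\eta$ on $D$, and $|P_{A(\theta)}z|\leq2|\pi_{V_{A(\theta)}}z|$. On $\Theta$, the measure $\lambda$ is dominated by a constant times the image of Lebesgue measure on $D$.

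\subsection{Choosing the subspaces} For a unit vector $w\in N$, let $\mathfrak s(w)$ be the $l$-th largest singular value of the map $\cT\to V_0$, $\theta\mapsto\theta w$. I claim that there is a subspace $N^-\subset N$ of dimension $n-m-p$ such that
\begin{equation}\label{rank} \dist(w,N^-)\geq K^{-2}\quad\Longrightarrow\quad\mathfrak s(w)\geq K^{-2n-1}. \end{equation}

Suppose not, and put $q:=n-m-p+1$. One can then choose, one after another, unit vectors $w_1,\dots,w_q$ with $\mathfrak s(w_j)<K^{-2n-1}$, each at distance at least $K^{-2}$ from the span of its predecessors. For each $j$, the bound $|\theta w_j|\leq K^{-2n-1}|\theta|$ holds on a subspace of $\cT$ of codimension at most $l-1$. The maps $\theta\in\cT$ which vanish on $N\cap\spa\{w_1,\dots,w_q\}^\perp$ form a subspace of codimension at most $m(p-1)$. By \eqref{admissible}, some $\theta$ with $|\theta|=1$ lies in all these subspaces. But a unit vector in the span of the $w_j$ is a combination of them with coefficients $O(K^{2(q-1)})$. So $|\theta|\lesssim K^{2q-2n-3}$, which is absurd for large $K$.

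Put $V^+:=(N^-)^\perp$. Choose an $\eta$-net, with at most $K^C$ points, in the set of unit vectors $w\in N$ with $\dist(w,N^-)\geq K^{-2}$. For each net point $w_0$, use \eqref{rank} to choose an $l$-dimensional subspace $Y\subset\cT$ on which $|\theta w_0|\geq K^{-2n-1}|\theta|$. Let $V^-$ be the orthogonal complement of $Yw_0$ in $V_0$. These planes form $\cV^-$.

For a curve of lines in $\R^3$, the choice $N^-=T^\perp$ satisfies \eqref{rank}, and $V^-=\{0\}$. For a curve of planes, $N^-=\{0\}$ and $N\oplus Yw_0=T$. This proves the last assertion of the lemma.

\subsection{The cones} Fix a net point $w_0$, with its $Y$ and $V^-$, and a translate $Y'$ of $Y$. Say that $w\in N\setminus\{0\}$ has \emph{type $w_0$} if $|w/|w|-w_0|\leq\eta$. For such $w$, and for $\theta,\theta'\in D\cap Y'$,
\begin{equation}\label{linear} \big|(A(\theta)-A(\theta'))w-|w|(\theta-\theta')w_0\big|\leq2\eta|w||\theta-\theta'|\leq2K^{-2}|w||(\theta-\theta')w_0|. \end{equation}
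This has two consequences. First, if $z=v+w$ with $v\in V_0$ and $w$ of type $w_0$, then
\begin{equation}\label{sublevel} \cH^l(\{\theta\in D\cap Y':|P_{A(\theta)}z|\leq8\delta\})\lesssim K^C(\delta/|w|)^l. \end{equation}
If this set is non-empty, then $z\in B(\Gamma,8\delta)$, where
\begin{displaymath} \Gamma:=\{w-A(\theta)w:\theta\in D\cap Y',\ w\text{ has type }w_0\}. \end{displaymath}

Second, the cone $\Gamma$ is nearly flat:
\begin{equation}\label{lipschitz} |\pi_{V^-}(z-z')|\leq|z-z'|/K,\qquad z,z'\in\Gamma. \end{equation}
To see this, write $z=w-A(\theta)w$ and $z'=w'-A(\theta')w'$, and put $y:=|w'|(\theta-\theta')w_0\in Yw_0$. By \eqref{linear}, the $V_0$-component of $z-z'$ equals $-y$, up to an error of size at most $2\eta|w-w'|+2K^{-2}|y|$. Since $|w-w'|\leq|z-z'|$, it follows that $|y|\leq3|z-z'|$. As $\pi_{V^-}y=0$, this gives \eqref{lipschitz}.

Now fix $x\in\R^n$. By \eqref{lipschitz}, for any $R\in\cD_j$ with $j<u$, the children of $R$ meeting $x+B(\Gamma,8\delta)$ lie in at most $C$ of the $V^-$-columns. Hence
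\begin{displaymath} \sum_{R'}\frac{\mu(R')}{\mu(\text{the $V^-$-column containing }R')}\leq C, \end{displaymath}
where the sum is over these children. Iterating from $Q\in\cD_t$ down to level $u$,
\begin{displaymath} \int_{Q\cap(x+B(\Gamma,8\delta))}K^{S^{V^-}(y;t,u)}\,d\mu y\leq C^u\mu(Q). \end{displaymath}
Write $P(Q):=K^{-S^{V^+}(y;0,t)}$, which is the same for all $y\in Q$. The definition \eqref{psi} of $G$ now gives
\begin{equation}\label{conemass} \frac{P(Q)}{\mu(Q)}\,\mu\big(G\cap Q\cap(x+B(\Gamma,8\delta))\big)\leq C^u\delta^\tau K^{l(u-t)}. \end{equation}

\subsection{The random decomposition} Colour the tiles of $V^+$ by their lattice coordinates modulo an integer exceeding $\sqrt n+2$, and colour the $V^+$-columns accordingly. If $x$ and $y$ lie in distinct columns of the same colour in a cube of $\cD_t$, then
\begin{equation}\label{separated} \dist(x-y,N^-)=|\pi_{V^+}(x-y)|\geq K^{-t-1}. \end{equation}
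The set $G$ is a union of cubes of $\cD_u$. Split it into at most $C^u$ pieces, according to the sequence of colours at the levels $0,\dots,u-1$. It suffices to treat one piece $G'$.

Independently in every $V^+$-column of every cube, choose one child, with probability proportional to its $\mu$-measure. Call a cube \emph{selected} if it and all its ancestors below $[0,1)^n$ are chosen. A cube $Q$ is selected with probability $\mu(Q)/P(Q)$. Therefore the random measure
\begin{displaymath} \nu:=\sum_{\substack{Q\in\cD_u\text{ selected}\\ Q\subset G'}}\frac{P(Q)}{\mu(Q)}\,\mu|_Q \end{displaymath}
has expectation $\mu|_{G'}$.

For $x,y\in G'$, let $Q\in\cD_t$ be the smallest cube containing both, subject to $t\leq u$. If $t<u$ and $x,y$ lie in the same column of $Q$, their cubes are never both selected. Otherwise the two selections are conditionally independent, given that $Q$ is selected. So $\mathbb E(\nu\times\nu)$ has density $P(Q)/\mu(Q)$ with respect to $\mu\times\mu$ on the pairs of the latter kind, and vanishes on the others. Call the pairs of the latter kind \emph{level $t$ pairs}. For $t<u$, they satisfy \eqref{separated}.

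For fixed $V$, the set $\{\pi_V(x):(x,V)\in\cE_\delta\}$ is covered by at most $\delta^{-\sigma}$ balls of radius $2\delta$, by the definition of $\cE_\delta$. Cauchy--Schwarz thus gives
\begin{equation}\label{energy} (\mu\times\lambda)(\cE_\delta\cap(G'\times\Theta))^2\leq\delta^{-\sigma}\sum_{t=0}^u\int_{G'}\frac{P(Q_t(x))}{\mu(Q_t(x))}\,\Lambda_t(x)\,d\mu x, \end{equation}
where
\begin{displaymath} \Lambda_t(x):=\int_{\{y\,:\,(x,y)\text{ has level }t\}}\lambda(\{V\in\Theta:|\pi_V(y-x)|\leq4\delta\})\,d\mu y. \end{displaymath}
It remains to show that the integrand in \eqref{energy} is $\lesssim K^CC^u\delta^\tau$.

Write $Q=Q_t(x)$, and assume first that $t\geq u-1$. Each cube $R\in\cD_u$ in $G\cap Q$ satisfies $P(Q)\mu(R)/\mu(Q)\leq P(R)\leq\delta^\tau$, by \eqref{psi} with $t=u$. There are at most $K^n$ such cubes, and the bound follows.

Next, let $t\leq u-2$. Suppose that $y$ contributes to $\Lambda_t(x)$, and write $y-x=v+w$. Then $|v|\leq8\delta+2\eta|w|\leq K^{-t-1}/2$. So \eqref{separated} gives $\dist(w,N^-)\geq K^{-t-1}/2$, whereas $|w|\leq\sqrt nK^{-t}$. Consequently $w$ has type $w_0$ for some net point $w_0$, and $\delta/|w|\leq2K^{t-u+1}$.

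For each $w_0$, foliate $D$ by translates of the corresponding $Y$, and use Fubini's theorem. On each translate, \eqref{sublevel} contributes $\lesssim K^CK^{-l(u-t)}$. Moreover, only the points $y\in G\cap Q\cap(x+B(\Gamma,8\delta))$ matter, and \eqref{conemass} bounds their weighted mass by $C^u\delta^\tau K^{l(u-t)}$. Multiplying, and summing over the net, completes the proof. \qed

\section{Proof of the many windows lemma}\label{AppendixB}

If $\beta=0$, there is nothing to prove. So assume that $\beta\geq1/n$. Put $\kappa:=K^{-c}$. Choose $c$ so small, and $K$ so large, that all error terms below of size $C\log_K(2/\kappa)$ are $O(\epsilon)$, with a constant depending only on $n$.

\subsection{One cube} Let $X$ be a random child of a fixed cube, with an arbitrary distribution. For a subspace $W$, let $H(W)$ be the entropy, in base $K$, of the $W$-column containing $X$. The following hold up to errors $O(\epsilon)$.
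\begin{itemize}
\item[(E1)] If $W\subset W'$, then $H(W)\leq H(W')\leq H(W)+\dim W'-\dim W$.
\item[(E2)] If $\angle(W,W')\geq\kappa$, then $H(W+W')\leq H(W)+H(W')$.
\item[(E3)] If $W$ and $W'$ contain subspaces of complementary dimensions at angle at least $\kappa$, then $H(\R^n)+H(W\cap W')\leq H(W)+H(W')$.
\end{itemize}
Indeed, in (E2) and (E3), the two columns together determine the $(W+W')$-column up to $C\kappa^{-n}$ choices. Either of them determines the $(W\cap W')$-column up to $C$ choices. So these are the usual subadditivity and submodularity of entropy.

I claim that there is $U\in\cG(n,n-d)$, depending on the distribution of $X$, such that
\begin{equation}\label{entropy} H(W)\geq\beta[H(\R^n)-b]-O(\epsilon)\qquad\text{if }W\in\cW_\Theta\text{ and }\angle(U_\Theta,U)>\kappa. \end{equation}
Put $a:=[H(\R^n)-b]/(n-i)$. The right hand side of \eqref{entropy} is then $ad-O(\epsilon)$ in case $(+)$, and $a(d-i)-O(\epsilon)$ in case $(-)$. Let $U^*$ minimise $H(\cdot)-a\dim(\cdot)$ over all subspaces. Choose an $(n-d)$-plane $U$ which contains $U^*$ or is contained in it.

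If $U^*\subset U$, then (E2) and minimality give
\begin{displaymath} H(W')\geq H(W'+U^*)-H(U^*)-O(\epsilon)\geq a\dim W'-O(\epsilon) \end{displaymath}
for every $W'\subset U_\Theta$. In case $(-)$, take $W'=W$. In case $(+)$, take $W'=U_\Theta$ and use (E1).

If $U\subset U^*$, then (E3) and minimality give
\begin{displaymath} H(W')\geq H(\R^n)-a(n-\dim W')-O(\epsilon) \end{displaymath}
for every $W'\supset U_\Theta$. In case $(+)$, take $W'=W$; the right hand side is $ad-O(\epsilon)$. In case $(-)$, take $W'=U_\Theta$ and use (E1) to get
\begin{displaymath} H(W)\geq H(\R^n)-i-a(n-d)-O(\epsilon)=a(d-i)-O(\epsilon). \end{displaymath}
This proves \eqref{entropy}.

\subsection{Spread tuples} Call a tuple of windows $\Theta_1,\dots,\Theta_J$ \emph{spread} if, for every $U\in\cG(n,n-d)$, at most $\epsilon J$ of them satisfy $\angle(U_{\Theta_j},U)\leq\kappa$. Fix such a tuple, and planes $W_j\in\cW_{\Theta_j}$. Averaging \eqref{entropy} shows that, for every distribution of $X$,
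\begin{equation}\label{average} \frac1{\beta J}\sum_jH(W_j)\geq H(\R^n)-b-O(\epsilon). \end{equation}

For a child $R$ of a cube $Q$, let $p_j(R)$ be the $\mu$-measure of its $W_j$-column, divided by $\mu(Q)$. Put $Z:=\sum_R\prod_jp_j(R)^{1/(\beta J)}$, and let $X$ be distributed in proportion to the terms of this sum. Gibbs' inequality and \eqref{average} give
\begin{displaymath} \log_KZ=H(\R^n)+\frac1{\beta J}\sum_j\mathbb E\log_Kp_j(X)\leq H(\R^n)-\frac1{\beta J}\sum_jH(W_j)\leq b+O(\epsilon). \end{displaymath}
Applying this at each level from $t$ to $t'-1$,
\begin{displaymath} \int K^{S(x;t,t')-(\beta J)^{-1}\sum_jS^{W_j}(x;t,t')}\,d\mu x\leq K^{(b+O(\epsilon))(t'-t)}. \end{displaymath}
Choose the constant in \eqref{branch} large enough. By Markov's inequality, the set of $x$ for which \eqref{branch} fails for all of $W_1,\dots,W_J$ then has measure at most $\delta^\epsilon$.

Call a window $\Theta$ \emph{bad for $x$} if \eqref{branch} fails for some $W\in\cW_\Theta$. Summing over the choices of the $W_j$ gives, for every spread tuple,
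\begin{equation}\label{tuple} \mu(\{x:\Theta_1,\dots,\Theta_J\text{ are all bad for }x\})\leq K^{CJ}\delta^\epsilon. \end{equation}

\subsection{Sampling} The sets $\{W\in\cG(n,d):\angle(W,U)\leq\kappa\}$, with $U$ and $\kappa$ varying, form a semialgebraic family. So they have finite VC-dimension. The Vapnik--Chervonenkis theorem (see \cite{VC} and \cite[Chapter 10]{Mk}) gives $J=J(n,\epsilon)$ with the following property. For any finitely supported probability measure on $\cG(n,d)$, with probability at least $1/2$, the empirical measure of $J$ independent samples approximates it within $\epsilon/2$ on all these sets at once.

Let $g(x)$ be the total $\lambda$-measure of the windows which are bad for $x$, and assume that $g(x)>2\varpi/\epsilon$. A window drawn from $\lambda$, conditioned to be bad for $x$, satisfies $\angle(U_\Theta,U)\leq\kappa$ with probability at most $\epsilon/2$, for every $U$. So $J$ such draws are spread with probability at least $1/2$. In other words, $J$ unconditioned draws are spread, and all bad for $x$, with probability at least $g(x)^J/2$. By Fubini's theorem and \eqref{tuple},
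\begin{displaymath} \int_{\{g>2\varpi/\epsilon\}}g^J\,d\mu\leq2K^{CJ}\delta^\epsilon. \end{displaymath}
H\"older's inequality now gives $\int g\,d\mu\leq2\varpi/\epsilon+2K^C\delta^{\epsilon/J}$, as claimed. \qed

\section{Proof of the digit lemma}\label{AppendixC}

The set $X$ is defined by restricting binary digits to positions which are almost invariant under all the shifts $a_j$. For $j\geq2$, put
\begin{displaymath} q_j:=2^ja_{j-1}\quad\text{and}\quad t_j:=4^ja_{j-1}. \end{displaymath}
Each of $a_{j-1},q_j,t_j,a_j$ divides the next, and the ratios tend to infinity. Also $a_j<t_{j+1}$. Divide the integers in $(t_j,t_{j+1}]$ into consecutive periods of length $q_j$. Let $D\subset\N$ consist of the first $\lfloor\xi q_j\rfloor$ integers of every period, over all $j\geq2$. Set
\begin{displaymath} X:=\Big\{\sum_{i\in D}x_i2^{-i}:x_i\in\{0,1\}\Big\}. \end{displaymath}
The set $D$ has density $\xi$. Counting dyadic cubes, and using the uniform measure on the digits, gives (i).

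For (ii), multiply out. Each element of $w^1X+\dots+w^NX$ has the form $\sum_{i\in D'}z_i2^{-i}$, where
\begin{displaymath} D':=\bigcup_{\nu\geq0}(D+a_\nu+2\nu). \end{displaymath}
Only the shifts with $\nu\leq j$ reach $(t_j,t_{j+1}]$. So the $z_i$ are integers with $|z_i|\lesssim_N8^j$ on this range. The shifts with $\nu<j$ are at most $a_{j-1}+2j$, and $a_j$ is a multiple of $q_j$. Hence $D'\cap(t_j,t_{j+1}]$ is covered by
\begin{itemize}
\item one block of length $\lfloor\xi q_j\rfloor+a_{j-1}+2j$ at the start of each period, and
\item the single block $(a_j,a_j+t_j+2j]$.
\end{itemize}

A block of length $L$ contributes at most $O_N(8^j)2^L$ different partial sums. Here $a_{j-1}+j=o(q_j)$, $q_j=o(t_j)$ and $t_j=o(a_j)$. It follows that $\sum_{i\leq u}z_i2^{-i}$ takes at most $2^{(\xi+o(1))u}$ values. Since $|z_i|\lesssim_Ni$, the remaining tail is $O_N(u2^{-u})$. So the upper box dimension is at most $\xi$. \qed

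\end{document}
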